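# Deterministic Impartial Selection with Subpolynomial Additive Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

When a group elects one of its own members, a voter may be tempted to use her vote to improve her own chances. An impartial mechanism removes this temptation, at the price of sometimes selecting an agent with fewer votes than the leader. We study this additive loss when each of $n$ agents has one vote and the mechanism is deterministic. The best known guarantee was $O(\sqrt n)$ and the best known lower bound was $3$, which left open whether polynomial loss is necessary. We show that it is not: we give a deterministic, polynomial-time, exactly impartial mechanism with loss $2^{O(\sqrt{\log n})}$. The mechanism repeatedly shrinks a set of active agents, using ratings that react slowly to the votes of those who remain active.

## 1 Introduction

Committees choose their chairs, and professional societies their prize winners, by a vote among the candidates themselves. Under plurality rule, a contender can lose by honestly voting for her closest rival. Holzman and Moulin (2013) and Alon et al. (2011) therefore proposed *impartial* mechanisms, in which no agent's vote affects whether she wins.

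Impartiality has a cost, which Caragiannis et al. (2019) measure by the *additive loss*: the largest number of votes that anyone receives, minus the number that the winner receives. If agents may vote for any number of others, every deterministic impartial mechanism has the worst possible loss, $n-1$ (Cembrano et al., 2022). The single-vote model of Holzman and Moulin is much less well understood. There, Cembrano et al. give a deterministic mechanism with loss $\sqrt{7.25n}$ and report a lower bound of $3$.

We determine the polynomial order of the optimal deterministic loss in the single-vote model: it is $n^{o(1)}$. Table 1 compares our results with earlier ones.

Our approach has parallels in the study of recommender systems by Hu et al. (2023). They show that a rule which reacts slowly leaves a participant little influence over her own selection. They also control incentives through an active set, from which participants who miss a threshold are permanently removed. In their setting weak influence is harmful, because it discourages effort. In an election it is what we want, provided that it can be reduced all the way to zero.

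We first show that the obvious way of removing influence, disregarding every agent above a fixed threshold, cannot beat $\sqrt n$ (Proposition 1). We then show that weak influence suffices when the active set is small. A rating that singles out few agents, and reacts slowly to their votes, can be turned into an exactly impartial mechanism (Theorem 2). Finally, we construct such a rating in $O(\sqrt{\log n})$ rounds of removal, which gives our main result (Theorem 3).

The main tool is a sensitivity bound for trees of votes (Lemma 5). It gives each agent an approximate vote count, together with a slowly changing measure of that count's instability. Unless the instability is at its maximum, a strongly rated agent cannot change the count at all.

**Table 1.** Additive loss of impartial mechanisms with one vote per agent.

| Mechanism | Deterministic | Loss |
|---|---|---|
| Sample and Vote (Caragiannis et al., 2019) | no | $O(\sqrt n)$ in expectation |
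| Twin thresholds (Cembrano et al., 2022) | yes | at most $\sqrt{7.25n}$ |
| Any fixed-threshold mechanism (Proposition 1) | yes | at least $\sqrt{n/2}-2$ |
| `Certify` with `SlowRating` (Theorem 3) | yes | $O\big(2^{\sqrt{12\log_2 n}}\log n\big)$ |

### 1.1 Related Work

**Impartial selection.** Holzman and Moulin (2013) show that a deterministic impartial rule must sometimes select an agent with no votes or reject an agent who has everyone's vote. With randomization, half of the maximum is the optimal multiplicative guarantee for unrestricted ballots (Alon et al., 2011; Fischer and Klimm, 2015), and the guarantee tends to one as the maximum grows (Bousquet et al., 2014). Allowing several winners also helps (Tamura and Ohseto, 2014; Cembrano et al., 2023). We select exactly one winner and use no randomness.

**Additive guarantees.** The closest work is that of Cembrano et al. (2022). Their mechanism iteratively deletes the votes of agents above one threshold and selects only agents above a second, higher threshold. We borrow both the deletion of strong agents' votes and the use of separated thresholds. We also use a default winner whose vote is ignored, following Holzman and Moulin. Caragiannis et al. (2023) obtain polylogarithmic expected loss deterministically when votes are drawn from certain known distributions. Our guarantee holds for every profile.

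**Slowly reacting algorithms.** From Hu et al. (2023) we take the observation that slow reaction limits influence, and our active sets resemble theirs; our proofs do not use their theorems. Our instability measure resembles two devices from differential privacy: smooth upper bounds on local sensitivity (Nissim et al., 2007) and the distance to an unstable input (Dwork and Lei, 2009).

## 2 Model

There are $n\ge2$ agents, and each votes for at most one other agent. A profile is thus a loopless directed graph $G$ on $[n]$ with outdegrees at most one. Let $d_i(G)$ be the indegree of $i$, and let $\Delta(G)=\max_i d_i(G)$. We write $G-S$ for the profile in which the agents of $S$ abstain; they keep their incoming votes. We abbreviate $G-\{j\}$ to $G-j$, and write $z_+=\max\{z,0\}$.

**Mechanisms.** A deterministic mechanism $M$ maps each profile to an agent. It is *impartial* if $M(G)=i$ implies $M(G')=i$ whenever $G'$ differs from $G$ only in the vote of $i$.

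**Performance metric.** The *loss* of $M$ is
$$\max_G\big(\Delta(G)-d_{M(G)}(G)\big).$$

**Trees of votes.** The agents with a directed path to $i$ in $G-i$, including $i$ herself, form a tree $T_i(G)$ rooted at $i$. The children of a vertex are the vertices of the tree that vote for it. Hence the root has $d_i(G)$ children.

### 2.1 Model Discussion

We allow abstention, so our upper bound also holds when everyone must vote. The one-vote assumption is used through the trees $T_i(G)$: the influence of a vote travels along a single path. Profiles may contain cycles, and our analysis covers them.

## 3 Fixed Thresholds Induce Polynomial Loss

A natural design is to disregard every agent who has enough votes to be a contender. We formalize a simple version of it. Call $M$ a *fixed-threshold mechanism* if there is an integer $\theta\ge1$ such that:

- the winner never changes when an agent of indegree at least $\theta$ changes her vote;
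- the same default agent wins on all profiles with $\Delta<\theta$.

**Proposition 1.** *Every fixed-threshold mechanism has loss at least $\sqrt{n/2}-2$.*

A high threshold overlooks an agent just below it. A low threshold disregards about $n/\theta$ agents, who may all vote for the same outsider. The proof is in Appendix B. To go below $\sqrt n$, we will count the votes of most agents with high indegree.

## 4 A Simple Approach to Exact Impartiality

We next show that it is enough to limit the influence of a few agents.

**Definition.** Let $K,H,E$ be positive integers. A *$(K,H,E)$-shortlist* assigns to each profile $G$ a vector of ratings $f(G)\in\{0,\dots,H\}^n$ with the following properties.

- **(F1) Few contenders.** At most $K$ agents have $f_i(G)\ge2$.
- **(F2) Slow reaction.** If $f_j(G)\ge2$ or $f_j(G-j)\ge2$, then $\|f(G)-f(G-j)\|_\infty\le2$.
- **(F3) Accuracy.** If $\Delta(G)>E$, some agent $i$ has $f_i(G)=H$ and $d_i(G)\ge\Delta(G)-E$.

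The votes of agents with low ratings may change $f$ arbitrarily.

Call a nonempty set $S$ with $|S|\le K$ *certified at $G$* if
$$\min_{i\in S}f_i(G-S)>4K+\max\big(\{2\}\cup\{f_i(G-S):i\notin S\}\big).\tag{1}$$
This condition does not involve the votes of $S$.

> **Algorithm 1:** `Certify`
>
> 1. Delete the vote of agent $1$, and call the resulting profile $G_0$.
> 2. If no set is certified at $G_0$, select agent $1$.
> 3. Otherwise, let $S$ be the largest set certified at $G_0$. Select the agent $i\in S$ who maximizes $d_i(G_0-S)$, breaking ties by index.

**Theorem 2.** *Let $f$ be a $(K,H,E)$-shortlist with $H>8K^2+2$. Then `Certify` is well defined and impartial, and its loss is at most $E+K+1$. It needs at most $K+1$ evaluations of $f$.*

*Proof sketch.* By (F2), the members of a certified set cannot close the gap in (1). Certified sets are therefore nested, and no member of the largest one can change which set is largest. By (F1) and the pigeonhole principle, a wide gap exists whenever some rating equals $H$. The full proof is in Appendix C.

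## 5 Achieving Subpolynomial Loss

It remains to construct a shortlist. The indegree, capped at $H$, reacts slowly to every vote, but too many agents can have a high indegree. Keeping only the leader does not work either, because one vote can change the leader.

We proceed in rounds. In each round we compare the active agents by a count that omits the votes of strongly rated agents. Agents whose counts are unstable stay active, and we show that they are rare. Among the agents whose counts are stable, only a few leaders stay active.

### 5.1 Ratings of trees

A *labeled tree* is a finite rooted tree with a nonnegative integer label on each vertex. Labels will record the leaders of earlier rounds. We use the following notation.

- $T[v]$ is the subtree consisting of $v$ and its descendants.
- $d(T)$ is the number of children of the root, and $m(T)$ is the label of the root.
- $A+B$ denotes any tree obtained by making the root of $B$ a child of some vertex of $A$.

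A *rating* $h$ maps labeled trees, up to isomorphism, to nonnegative integers. It is *slow* if it has the following properties, for all choices of attachment points.

- **(S1)** If $h(B)>0$, then $|h(A+B)-h(A)|\le1$.
- **(S2)** Changing each label by at most one changes $h$ by at most one.
- **(S3)** If $h(A+B)>0$ and $h(B+A)>0$, then $|h(A+B)-h(A)|\le1$.

Property (S3) will handle cycles. A rating is *$\beta$-selective* if, in every labeled forest $\Phi$ with $N$ vertices of which $b$ have positive labels, at most $\beta N+2b$ vertices $v$ satisfy $h(\Phi[v])>0$.

**Refining a rating.** Let $h$ be slow, let $r\ge4$ be an integer, and put $R=64r$. Let $T^-$ be the tree $T$ with each label $z$ replaced by $(z-R)_+$, and put $g(T)=h(T^-)$. The rating $g$ is also slow. We make the following definitions recursively, from the leaves up.

- The *core* $P(T)$ consists of the root, with label $(m(T)-R)_+$, and the cores $P(T[v])$ of its uncut children $v$, attached to the root.
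- A vertex $v$ is *cut* if $h(P(T[v]))\ge R$ or $g(T[v])\ge2R$.
- The number $c(T)$ counts the vertices outside the core whose parents lie in the core. All these vertices are cut.
- The *instability* of $T$ is
$$s(T)=\min\Big\{R,\ \max\Big\{m(T),\ c(T),\ \max_{v}\min\{s(T[v]),\,3R-g(T[v])\}\Big\}\Big\},\tag{2}$$
where $v$ ranges over the children of the root and an empty maximum is zero.

The *refinement of $h$ at scale $R$* is
$$h'(T)=\big(\min\{6r,\ g(T)-3R,\ s(T)-r\}\big)_+.\tag{3}$$

The first condition for being cut depends only on the core, so votes that are already cut cannot affect it. The second condition catches vertices supported mainly by cut votes. Equation (2) warns when the second condition, or a label, might matter. It passes the warning toward the root until it meets a strongly rated vertex. By (3), a tree keeps a positive rating only if it is both strongly rated and unstable.

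### 5.2 Algorithm and guarantee

Set
$$L=1+\Big\lceil\sqrt{(\log_2n)/3}\,\Big\rceil,\qquad K=32L,\qquad R_\ell=2K^2\,64^{L-\ell},\qquad \sigma_\ell=\sum_{k=\ell}^{L-1}R_k$$
for $1\le\ell\le L$. Let $h_1(T)=\min\{d(T),6R_1\}$, which is slow and $1$-selective. For $\ell<L$, let $h_{\ell+1}$ be the refinement of $h_\ell$ at scale $R_\ell$. Lemma 6 below shows that each $h_\ell$ is slow.

Write $T_i(G;y)$ for the tree $T_i(G)$ with labels given by the vector $y$. Operations on vectors are coordinatewise.

> **Algorithm 2:** `SlowRating`
>
> Start with the credit vector $x^1=0$. For $\ell=1,\dots,L-1$, let $R=R_\ell$ and $r=R_{\ell+1}$, and use the functions $P$ and $s$ from the refinement of $h_\ell$.
>
> 1. Let $T_i=T_i\big(G;(x^\ell-\sigma_{\ell+1})_+\big)$ for each agent $i$.
> 2. Call $i$ *eligible* if $s(T_i)<R-1$ and $h_\ell(P(T_i))\ge5R$. Put $\rho_i=R-1-s(T_i)$ if $i$ is eligible, and $\rho_i=0$ otherwise.
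> 3. Sort the agents by decreasing $d(P(T_i))$, breaking ties by index. Put $\mu_i=\big(\rho_i-\max_{k\text{ before }i}\rho_k\big)_+$, where an empty maximum is zero.
> 4. Put $x_i^{\ell+1}=\max\{x_i^\ell,\ \lfloor\mu_i/4\rfloor-r\}$.
>
> Define $f_i^\ell(G)=h_\ell\big(T_i(G;(x^\ell-\sigma_\ell)_+)\big)$ for $1\le\ell\le L$, and output $f=f^L$.

Agent $i$ is *active* in round $\ell$ if $f_i^\ell>0$. An agent who becomes inactive never returns. Steps 3 and 4 give credit to a few stable leaders. A large credit raises their instability through (2), which keeps them active.

**Theorem 3.** *For every $n\ge2$, `Certify` with the ratings of `SlowRating` is a deterministic impartial mechanism with loss at most*
$$2^{20}L^2\,2^{\sqrt{12\log_2n}}=2^{O(\sqrt{\log n})}.$$
*It can be evaluated in time $n^{2+o(1)}$.*

The following is immediate, since $\sqrt{12}<4$.

**Corollary 4.** *For all sufficiently large $n$, this mechanism selects the plurality winner whenever her margin of victory is at least $2^{4\sqrt{\log_2n}}$. On profiles with $\Delta\ge2^{4\sqrt{\log_2n}}$, the selected agent has $(1-o(1))\Delta$ votes.*

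### 5.3 Proof techniques

Fix a slow rating $h$ and a scale $R$. Call two labeled trees *adjacent* if one arises from the other in either of two ways: by attaching a tree $B$ with $g(B)\ge3R$, or by changing each label by at most one. In particular, a tree is adjacent to itself.

**Lemma 5.**

1. *If $s(T)<R$, then $|g(T)-h(P(T))|\le c(T)<R$.*
2. *If $T$ and $T'$ are adjacent, then $|s(T)-s(T')|\le1$. Moreover, either their cores have the same vertices and labels, or $s(T)=s(T')=R$.*

The second part lets us compare cores exactly. Under a change between adjacent trees, a core can change only after the agent's weight $\rho_i$ has fallen to zero. The lemma also shows that refinement can be repeated.

**Lemma 6.** *If $h$ is slow and $\beta$-selective, then its refinement $h'$ is slow and $(2\beta/r)$-selective.*

Both lemmas are proved in Appendix A.

*Proof sketch for Theorem 3.* Round $\ell$ divides the range of the ratings by $64$, but it divides the selectivity parameter by $R_{\ell+1}/2$. After $L-1$ rounds, that parameter is at most $1/n$. Each round gives credit to fewer than $16$ agents, so (F1) follows. Lemma 5 shows that a contender's vote changes each credit by at most one, which gives (F2). In each round, a good agent either stays active or is replaced by one with at most $R_\ell$ fewer votes, which gives (F3). The full proof is in Appendix D.

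## 6 Discussion

With one vote per agent, deterministic impartial selection does not require polynomial loss. The mechanism weakens the influence of a shrinking set of agents, and removes it exactly once that set is small.

We do not determine the exact order of the optimal loss. It lies between $3$ and $2^{O(\sqrt{\log n})}$, and we do not know whether it is bounded. Our constants are large, so the improvement over twin thresholds is asymptotic. The growth of our bound comes from the constant factor of rating range spent in each round.

The case of two or more votes per agent also remains open below the bounds of Cembrano et al. (2022). There, one unstable vertex can affect many contenders, and the counting argument of Lemma 6 no longer applies.

## Appendix A: Main Lemma

Since $s\le R$, equation (2) implies that for every child $v$ of the root,
$$g(T[v])\le2R\quad\Longrightarrow\quad s(T)\ge s(T[v]).\tag{4}$$

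### A.1 Proof of Lemma 5

**Part 1.** We use induction on the size of $T$. Suppose $s(T)<R$. Then $c(T)<R$ by (2). Every core vertex other than the root is uncut, so it has $g<2R$. Applying (4) down the core shows that $s(T[v])<R$ for every core vertex $v$.

Let $y$ be one of the $c(T)$ cut vertices attached to the core. We claim that $g(T[y])>0$. This is clear if $g(T[y])\ge2R$. Otherwise, (4) gives $s(T[y])<R$, and $h(P(T[y]))\ge R$ because $y$ is cut. The induction hypothesis then gives $g(T[y])>0$.

Thus $T^-$ is obtained from $P(T)$ by attaching $c(T)$ trees on which $h$ is positive. Applying (S1) to each attachment proves part 1.

**Part 2.** We use induction on the size of the smaller tree. For each child $v$ common to both roots, the trees $T[v]$ and $T'[v]$ are adjacent. By (S1) or (S2), their values of $g$ differ by at most one. A child present in only one tree is the root of the attached tree $B$. Such a child is cut, and its term in the inner maximum of (2) is at most zero, so that term can be ignored.

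*Case 1: The cores agree.* Then $c$ changes by at most one, since only the root of $B$ can be added to the vertices it counts. The root label also changes by at most one. By induction, so does the term of each common child in (2). Hence $|s(T)-s(T')|\le1$.

*Case 2: The cores differ.* We show that $s(T)=s(T')=R$. If $(m(T)-R)_+\ne(m(T')-R)_+$, then both root labels are at least $R$, and we are done.

Otherwise, after possibly exchanging $T$ and $T'$, there is a common child $v$ that is uncut in $T$ and satisfies one of the following:

- (a) the cores of $T[v]$ and $T'[v]$ differ;
- (b) these cores agree, but $v$ is cut in $T'$.

As $v$ is uncut in $T$, we have $g(T[v])\le2R-1$ and $g(T'[v])\le2R$. By (4), it suffices to show that $s(T[v])=s(T'[v])=R$.

In case (a), this is the induction hypothesis. In case (b), the common core has $h\le R-1$. Hence $v$ can be cut in $T'$ only if $g(T'[v])=2R$, and then $g(T[v])=2R-1$. In both subtrees, $g$ exceeds the rating of the core by at least $R$. Part 1 therefore forces $s=R$ in both. ∎

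### A.2 Proof of Lemma 6

**Slowness.** On adjacent trees, $g$ and $s$ each differ by at most one. By (3), so does $h'$. This proves (S2). It also proves (S1), because $h'(B)>0$ implies $g(B)>3R$.

For (S3), suppose that $h'(A+B)$ and $h'(B+A)$ are positive. Then $g(A+B)$ and $g(B+A)$ are at least $3R+1$. Property (S3) of $g$, with $A$ and $B$ exchanged, gives $g(B)\ge3R$. Hence $A$ and $A+B$ are adjacent, as required.

**Selectivity.** Let $\Phi$ be a labeled forest with $N$ vertices and $b$ positive labels. Let $\Psi$ be obtained from $\Phi^-$ by deleting the edge from each cut vertex to its parent. Then $\Psi[v]=P(\Phi[v])$ for every $v$. Every cut vertex has positive $h$-rating in $\Phi^-$ or in $\Psi$. There are therefore at most $2(\beta N+2b)$ cut vertices.

Let $X=\{t:h'(\Phi[t])>0\}$. Each $t\in X$ has $g(\Phi[t])>3R$ and $s(\Phi[t])>r$. Unrolling (2), we find a vertex $v$ of $\Phi[t]$, possibly $t$ itself, such that:

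- either $m(\Phi[v])>r$ or $c(\Phi[v])>r$;
- every vertex other than $t$ on the path from $v$ to $t$ has $g<3R$, and so lies outside $X$.

If $m(\Phi[v])>r$, charge $t$ to $v$. Here $t$ is the first vertex of $X$ at or above $v$. Each positively labeled vertex is thus charged at most once in this way.

Otherwise, charge $t$ to each of the more than $r$ cut vertices attached to the core of $\Phi[v]$. The nonroot vertices of this core are uncut, and so lie outside $X$. Hence $t$ is the first vertex of $X$ strictly above each of these cut vertices. Each cut vertex is thus charged at most once in this way.

Since $r\ge4$, we conclude that
$$|X|\le b+\frac{2(\beta N+2b)}{r}\le\frac{2\beta}{r}N+2b.\qquad∎$$

## Appendix B: Proofs for Section 3

*Proof of Proposition 1.* Let $\alpha$ be the loss. Consider a star with $\min\{\theta,n\}-1$ leaves, all voting for a center other than the default agent. The default wins with no votes, so $\alpha\ge\min\{\theta,n\}-1$. If $\theta\ge n$, the claim follows. We may therefore assume that $\theta\le\alpha+1$.

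Now take $q=\lfloor(n-2)/(\theta+1)\rfloor$ disjoint stars, each with $\theta$ leaves. At least two agents are isolated, and one of them, $v$, is not the winner. Let the $q$ centers vote for $v$, one at a time. The winner does not change, and she has at most $\theta$ votes. Hence $q\le\alpha+\theta\le2\alpha+1$, and
$$n<(q+1)(\theta+1)+2\le(2\alpha+2)(\alpha+2)+2\le2(\alpha+2)^2.\qquad∎$$

## Appendix C: Proofs for Section 4

*Proof of Theorem 2.* Let $|S|\le K$. Suppose that all members of $S$ have rating at least $2K+2$ at $G$, or that all of them do at $G-S$. Starting from that profile, delete or restore their votes one at a time. By induction, every member has rating at least $2$ throughout, so (F2) applies at every step. Therefore
$$\|f(G)-f(G-S)\|_\infty\le2K.\tag{5}$$

**Certified sets are nested.** If $S$ is certified at $G$, then (1) and (5) show that every member of $S$ has a strictly higher rating at $G$ than every nonmember. Any two such sets are nested, so the largest certified set is unique. To find it, we evaluate $f(G)$ and test the at most $K$ initial segments of size at most $K$ in the resulting order.

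**Impartiality.** Agent $1$ has no influence on the outcome. Suppose that $i\ne1$ wins at $G$, as a member of the largest certified set $S$. Let $G'$ differ from $G$ only in the vote of $i$, and put $G_0'=G'-1$.

Since $G_0'-S=G_0-S$, the set $S$ is certified at $G_0'$. Let $S'\supseteq S$ be the largest set certified there. Then $G_0'-S'=G_0-S'$, so $S'$ is also certified at $G_0$. This forces $S'=S$. Step 3 therefore has the same input at both profiles, and $i$ wins at $G'$.

**Loss.** We have $\Delta(G_0)\ge\Delta(G)-1$. If $\Delta(G_0)\le E$, every outcome has loss at most $E+1$.

Otherwise, let $i$ be the agent given by (F3) at $G_0$. List the ratings at $G_0$ that exceed $2$ in decreasing order, and append the value $2$. By (F1), this list goes from $H$ to $2$ in at most $K$ steps. Some step therefore has size at least $(H-2)/K>8K$. By (5), deleting the votes of the agents above this step leaves a gap larger than $4K$. These agents thus form a certified set, and it contains $i$.

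So the largest certified set $S$ contains $i$. The winner $w$ satisfies
$$d_w(G)\ge d_w(G_0-S)\ge d_i(G_0-S)\ge d_i(G_0)-K\ge\Delta(G)-1-E-K.\qquad∎$$

## Appendix D: Proofs for Section 5

We prove Theorem 3 by showing that `SlowRating` is a $(K,H,E)$-shortlist with
$$H=6R_L=12K^2\qquad\text{and}\qquad E=6R_1.$$
When we discuss round $\ell$, we use the notation $R,r,g,P,c,s,T_i$ of that round.

### D.1 Preliminary facts

We first relate consecutive ratings. A credit that increases in round $\ell$ has new value at most $R/4\le\sigma_\ell$. Hence
$$(x^{\ell+1}-\sigma_\ell)_+=(x^\ell-\sigma_\ell)_+.$$
Let $\widehat T_i=T_i(G;(x^{\ell+1}-\sigma_{\ell+1})_+)$. Since $\sigma_\ell=\sigma_{\ell+1}+R$, we have $\widehat T_i^-=T_i^-$ and $g(\widehat T_i)=g(T_i)=f_i^\ell$.

Cores, cuts and the values of $c$ depend only on $T^-$. When $T^-$ is fixed, $s$ is nondecreasing in the labels. Equations (2) and (3) therefore give
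$$f_i^{\ell+1}=\big(\min\{6r,\ f_i^\ell-3R,\ s(\widehat T_i)-r\}\big)_+,\tag{6}$$
$$s(\widehat T_i)\ge\max\big\{s(T_i),\ \min\{R,\ x_i^{\ell+1}-\sigma_{\ell+1}\}\big\}.\tag{7}$$
By Lemma 5(1), every eligible agent satisfies
$$f_i^\ell=g(T_i)>4R.\tag{8}$$

If $i$ and $j$ lie on a common cycle, the subtree of $T_i(G)$ rooted at $j$ is smaller than $T_j(G)$. The next lemma bounds the effect of this difference.

**Lemma 7.** *Fix the labels of the agents and a slow rating $h$. Let $j\ne i$ belong to $T_i(G)$, and let $A=T_i(G)[j]$. Suppose that $h(T_j(G))>0$, and that at least one of $h(T_i(G))$ and $h(T_i(G-j))$ is positive. Then $h(A)\ge h(T_j(G))-1$.*

*Proof.* Put $B=T_i(G-j)$, so that $T_i(G)=B+A$. If $i$ does not vote for a vertex of $A$, then $T_j(G)=A$. Otherwise $T_j(G)=A+B$. In that case, apply (S1) if $h(B)>0$, and (S3) if $h(B+A)>0$. ∎

### D.2 Few contenders

By Lemma 6, $h_L$ is $\beta$-selective with
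$$\beta=\prod_{\ell=2}^L\frac2{R_\ell}\le\prod_{\ell=2}^L64^{-(L-\ell+1)}=2^{-3L(L-1)}\le\frac1n.$$

In each round, the values $\mu_i$ are the increments of a running maximum. Hence $\sum_i\mu_i=\max_i\rho_i<64r$. An agent's credit increases only if $\mu_i>4r$, so this happens for fewer than $16$ agents. Thus $x^L$ has at most $16(L-1)$ positive entries.

Label $G$ by $x^L$, and keep these labels fixed. On each cycle, choose an agent with the largest rating $f$ and delete her vote. The result is a forest $\Phi$. The trees of the chosen agents are unchanged, as are the trees of agents on no cycle. For any other agent $i$ with $f_i\ge2$, the chosen agent on her cycle also has a positive rating. Property (S3) then gives $h_L(\Phi[i])\ge1$.

The number of agents with $f_i\ge2$ is therefore at most
$$\beta n+32(L-1)\le K.$$
This proves (F1).

### D.3 Slow reaction

Let $G_1,G_2$ be the profiles $G$ and $G-j$, ordered so that $f_j^L(G_1)\ge2$. By (6),
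$$f_j^\ell(G_1)\ge3R_\ell+1\qquad\text{for all }\ell<L.\tag{9}$$
We prove by induction on $\ell$ that
$$\|x^\ell(G_1)-x^\ell(G_2)\|_\infty\le1.\tag{10}$$
This is clear for $\ell=1$. Assume it for some $\ell<L$.

**Step 1: Eligible agents keep their cores.** Let $i$ be eligible in round $\ell$ for at least one of the two profiles. Let $U_1$ and $U_2$ be her trees in step 1 of `SlowRating` on $G_1$ and $G_2$, respectively. Let $U$ be the tree $T_i(G_2)$ with the labels used in that step for $G_1$. By (10), $U$ and $U_2$ are adjacent.

We claim that $U_1$ and $U$ are also adjacent. Either they are equal, or they differ by a subtree $A$ rooted at $j$. By (8) and (S2), at least one of $g(U_1)$ and $g(U)$ is positive. Apply Lemma 7 to $g$, with the labels used for $G_1$. Together with (9), it gives
$$g(A)\ge f_j^\ell(G_1)-1\ge3R,$$
which proves the claim.

Lemma 5(2) now gives $|s(U_1)-s(U_2)|\le2$. One of $s(U_1),s(U_2)$ is less than $R-1$, so $s(U)<R$. By the same lemma, $P(U_1)=P(U)=P(U_2)$.

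**Step 2: Credits change by at most one.** By Step 1, an agent eligible in either profile has the same values of $d(P(T_i))$ and $h_\ell(P(T_i))$ in both. Such agents therefore appear in the same relative order, and their weights $\rho_i$ change by at most $2$. All other agents have weight zero in both profiles. Hence each $\mu_i$ changes by at most $4$, and each $\lfloor\mu_i/4\rfloor$ changes by at most $1$. This proves (10) for $\ell+1$.

**Step 3: Final ratings change by at most two.** Fix an agent $i$. First pass from $G_1$ to $G_2$ while keeping the labels $x^L(G_1)$. The rating of $i$ is unchanged if her tree is unchanged, or if both ratings are zero. Otherwise, the trees differ by a subtree $A$ rooted at $j$. Lemma 7 gives $h_L(A)\ge f_j^L(G_1)-1\ge1$, so the rating changes by at most one by (S1).

Now replace the labels by $x^L(G_2)$. By (10) and (S2), the rating changes by at most one more. This proves (F2).

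### D.4 Accuracy

Suppose that $\Delta(G)>6R_1$. We show by induction that, for each $\ell\le L$, some agent $i$ satisfies
$$f_i^\ell=6R_\ell\qquad\text{and}\qquad d_i(G)\ge\Delta(G)-\sum_{k<\ell}R_k.$$
For $\ell=1$, take an agent of maximum indegree. Now let $i$ be such an agent for some $\ell<L$.

**Case 1: $s(T_i)\ge R-1$.** Equations (6) and (7) give $f_i^{\ell+1}=6r$, so we keep $i$.

**Case 2: $s(T_i)<R-1$.** Lemma 5(1) gives $h_\ell(P(T_i))>5R$, so $i$ is eligible. Let $w$ be the first eligible agent in the sorted order. Then
$$d_w(G)\ge d(P(T_w))\ge d(P(T_i))\ge d_i(G)-c(T_i)>d_i(G)-R.$$

It remains to show that $f_w^{\ell+1}=6r$. By (8), $f_w^\ell-3R>6r$. By (6), it therefore suffices to show that $s(\widehat T_w)\ge7r$.

If $s(T_w)\ge7r$, this follows from (7). Otherwise,
$$\mu_w=\rho_w=R-1-s(T_w)\ge57r,$$
and so $x_w^{\ell+1}\ge13r$. Since $\sigma_{\ell+1}\le2r$, equation (7) gives $s(\widehat T_w)\ge11r$.

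This completes the induction. As $\sum_{k<L}R_k\le2R_1\le E$, property (F3) follows.

### D.5 Concluding the theorem

**Impartiality and loss.** Since $H=12K^2>8K^2+2$, Theorem 2 applies. The mechanism is impartial, and its loss is at most
$$6R_1+K+1\le7R_1=14\cdot2^{10}L^2\,2^{6(L-1)}\le2^{20}L^2\,2^{\sqrt{12\log_2n}}.$$
The last step uses $6(L-1)\le6+\sqrt{12\log_2n}$.

**Running time.** Define summaries of a tree by $\Sigma_1(T)=d(T)$ and
$$\Sigma_{\ell+1}(T)=\big(\Sigma_\ell(T^-),\ \Sigma_\ell(P(T)),\ c(T),\ s(T)\big),$$
where the operations are those of round $\ell$. By induction, $\Sigma_\ell(T)$ consists of $O(2^\ell)$ integers and determines $h_\ell(T)$. Moreover, it can be computed from the root label and the summaries of the children in $O(2^\ell(1+d(T)))$ arithmetic operations.

One evaluation of $f$ processes $n$ trees per round, each with at most $n$ vertices. It therefore takes $O(2^Ln^2)$ operations on integers of $O(\log n)$ bits. `Certify` uses at most $K+1$ evaluations, so the total time is $n^{2+o(1)}$. ∎
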